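\documentclass[oneside,english]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\dv}{\dot{\partial}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[The inverse problem for mechanical systems]{Szab\'o-type theorems and the inverse problem for mechanical systems with non-conservative forces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the inverse problem of Lagrangian mechanics for systems whose accelerations are at most quadratic in the velocities, and solve it, globally and in every dimension, within two classes of coercive Lagrangians. If such a system is of dissipative type, with a Lagrangian of quadratic growth and a dissipation function of subcubic growth, then it has a Lagrangian built from a Riemannian metric and potentials, and a dissipation function of degree at most two. The corresponding result without dissipation holds for Lagrangians that differ from a positive $2$-homogeneous function by $o(|y|\log|y|)$. Both thresholds are sharp. For these classes the generalized Helmholtz conditions reduce to a finite-dimensional holonomy problem. With no upper bound on the growth, we prove that an autonomous Tonelli Lagrangian forces the underlying connection to be Riemannian whenever its holonomy is irreducible.
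\end{abstract}

\maketitle

\section{Introduction}

The inverse problem of Lagrangian mechanics asks whether a given system of second order ordinary differential equations (SODE) can be derived from Lagrange equations
\begin{equation}
\frac{d}{dt}\left(\frac{\partial L}{\partial \dot x^i}\right)-\frac{\partial L}{\partial x^i}=\frac{\partial \D}{\partial \dot x^i}+\dot x^j\omega_{ji}. \label{lagrange}
\end{equation}
In the original problem the right hand side is zero. A function $\D$ accounts for dissipative forces and a $2$-form $\omega$ for gyroscopic forces. Generalized Helmholtz conditions for these cases were found by Crampin, Mestdag and Sarlet \cite{CMS10,MSC11}, and were extended to arbitrary forces by Bucataru and Constantinescu \cite{BC14}. They are partial differential equations for an unknown multiplier, or semi-basic form, that depends on positions and velocities. One would like to have conditions on the SODE alone. For the original problem, Douglas \cite{Dou41} obtained them for two degrees of freedom. In higher dimensions the known results concern special families, see \cite{AT92,DP21,Hen82,HS91,UC13} and the recent account in \cite{PMM26}.

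In this paper we consider, in any dimension, the systems
\begin{equation}
\ddot x^i+\Gamma^i_{jk}(t,x)\dot x^j\dot x^k+2A^i_j(t,x)\dot x^j+f^i(t,x)=0, \label{sode}
\end{equation}
which we call \emph{mechanical}. No relation between $\Gamma$, $A$ and $f$ is assumed, and no metric is given. This class contains the holonomic systems with positional, gyroscopic and Rayleigh forces. It is well understood when \eqref{sode} has a \emph{classical} Lagrangian, by which we mean a Riemannian kinetic energy plus terms of degree at most one in the velocities. In the absence of $\D$ and $\omega$, the answer is given by the axioms of Newton--Cartan geometry \cite{BM16,Kun72,Tra63}. The question is whether anything is gained by allowing other Lagrangians.

The closest earlier result concerns the autonomous case $A=0$, $f=0$. Szab\'o \cite{Sza81} proved that if the geodesics of a Finsler metric are those of a symmetric linear connection, then this connection is Riemannian. His theorem can be proved by averaging over the fibres \cite{Cra14,MT12,Vin05}, and we borrow this idea. Those proofs start from the invariance of the Lagrangian under parallel transport, which fails as soon as forces are present. We recover an invariant object in the limit of high speeds, and then use it to average the terms of lower order, where the forces appear.

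The paper is organized as follows. Section \ref{sec:frame} introduces a linear connection associated with \eqref{sode}, rewrites \eqref{lagrange} in terms of it, and prepares the averaging.

In Section \ref{sec:tonelli} we treat autonomous Tonelli Lagrangians of arbitrary growth. Theorem \ref{thm:tonelli} shows that $\Gamma$ always preserves a non-zero semi-definite metric, so that it is Riemannian if its holonomy is irreducible. If the holonomy is transitive on the unit sphere and $\omega=0$, then the gyroscopic part of $A$ has a vector potential.

The next two sections contain necessary and sufficient conditions. Theorem \ref{thm:diss} covers the dissipative case, for $L$ of quadratic growth and $\D=o(|y|^3)$, where $y=\dot x$. Theorem \ref{thm:main} covers the gyroscopic and variational cases, for possibly time dependent Lagrangians that are homogeneous up to an error $o(|y|\log|y|)$. In both theorems $L$ need only be continuous, and neither convexity nor regularity is assumed. The conclusion is that a classical Lagrangian exists globally. Corollary \ref{cor:test} then reduces the local variational problem, at generic points, to a finite system of linear algebraic equations.

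In Section \ref{sec:ex} we apply the results to damped motion on a Riemannian manifold, and show that neither of the two symbols $o$ can be replaced by $O$. We also construct a time dependent Tonelli Lagrangian for the geodesics of a non-metric connection. Thus some hypothesis at large velocities is unavoidable. The paper does not solve the inverse problem for Lagrangians that are indefinite, or are defined only for some velocities. These are known to occur for non-metric connections as well \cite{CVEP26}.

\section{The geometric framework} \label{sec:frame}

\subsection{Mechanical semisprays}

Let $M$ be a connected smooth manifold of dimension $n$, let $I$ be an open interval, and put $N=I\times M$. We regard $\V=I\times TM$ as a vector bundle over $N$, with coordinates $(t,x^i,y^i)$. Latin indices run from $1$ to $n$ and Greek indices from $0$ to $n$, with $x^0=t$ and $y^0=1$. Repeated indices are summed. We write $\partial_\alpha=\partial/\partial x^\alpha$, $\dv_i=\partial/\partial y^i$ and $\mathbb C=y^i\dv_i$. Unless stated otherwise, $|y|$ is an auxiliary Riemannian norm. All growth conditions in $y$ are locally uniform in $(t,x)$.

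The system \eqref{sode}, with smooth coefficients, corresponds to the \emph{mechanical semispray}
\[
S=\partial_0+y^i\partial_i-\left(\Gamma^i_{jk}y^jy^k+2A^i_jy^j+f^i\right)\dv_i .
\]
For each $t$, $\Gamma$ is a symmetric linear connection on $M$, $A$ is a $(1,1)$-tensor and $f$ is a vector field. Put
\[
\Gamma^i_{0j}=\Gamma^i_{j0}=A^i_j,\qquad \Gamma^i_{00}=f^i,\qquad \Gamma^0_{\alpha\beta}=0,\qquad W^i_\alpha=\Gamma^i_{\alpha0}.
\]
This is a symmetric connection on $N$. It restricts to a linear connection $\nabla$ on $\V=\ker dt$, with horizontal vector fields
\[
\nabla_\alpha=\partial_\alpha-\Gamma^i_{\alpha k}y^k\dv_i .
\]
They commute with the dilations $y\mapsto ry$. When applied to an indexed function on $\V$, they act on that function alone. With $\delta_\alpha=\nabla_\alpha-W^i_\alpha\dv_i$ we have $S=y^\alpha\delta_\alpha$.

An object is \emph{autonomous} if it does not depend on $t$. For autonomous $S$, the vector fields $\nabla_j$ define the parallel transport of $\Gamma$ on $TM$.

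\subsection{Lagrange equations}

For a function $L$ on $\V$ we put
\[
g_{ij}=\dv_i\dv_jL,\qquad E=\mathbb C(L)-L,\qquad \Theta=\Theta_\alpha dx^\alpha=(\dv_iL)\,dx^i-E\,dt .
\]
As in \cite{BC14}, the Lagrange differential $\delta_SL$ has components $\sigma_i=S(\dv_iL)-\partial_iL$. The solutions of \eqref{sode} satisfy \eqref{lagrange} if and only if
\begin{equation}
\delta_SL=d_J\D+i_S\omega,\qquad\text{that is,}\qquad \sigma_i=\dv_i\D+y^j\omega_{ji}. \label{eq:L}
\end{equation}
Here $\omega=\frac12\omega_{ji}(t,x)\,dx^j\wedge dx^i$ is smooth. Equation \eqref{eq:L} is linear in $L$ and $\D$, with smooth coefficients. If $L$ and $\D$ are only continuous, we read it in the sense of distributions.

\begin{lem} \label{lem:H}
Equation \eqref{eq:L} is equivalent to the two equations
\begin{align}
\nabla_j\Theta_i-\nabla_i\Theta_j&=A^k_jg_{ki}-A^k_ig_{kj}+\omega_{ji}, \label{H1}\\
\nabla_0\Theta_i-\nabla_i\Theta_0&=f^kg_{ki}+A^k_i\dv_kE+\dv_i\D. \label{H2}
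\end{align}
\end{lem}

\begin{proof}
Let $K_{\alpha\beta}=\delta_\alpha\Theta_\beta-\delta_\beta\Theta_\alpha$. The two equations say that $K_{ji}=\omega_{ji}$ and $K_{0i}=\dv_i\D$. We have
\begin{equation}
\dv_j\sigma_i=S(g_{ij})+\partial_j\Theta_i-\partial_i\Theta_j-2(\Gamma^k_{jl}y^l+A^k_j)g_{ki}, \label{dsigma}
\end{equation}
and hence $2K_{ji}=\dv_j\sigma_i-\dv_i\sigma_j$. This is the identity $2d_h\theta=d_J\sigma$ of \cite{BC14}. From $y^\alpha\Theta_\alpha=L$ and $y^\alpha\dv_k\Theta_\alpha=0$ we get $y^\alpha\delta_i\Theta_\alpha=\partial_iL$, so that $\sigma_i=K_{0i}+y^jK_{ji}$. These two identities give both implications.
\end{proof}

For autonomous $L$, equation \eqref{H2} reads
\begin{equation}
\nabla_iE=g_{ik}(Ay+f)^k+A^k_i\dv_kE+\dv_i\D. \label{H2a}
\end{equation}
We will also need a rescaled form of \eqref{H2}. For $r>0$ let
\[
L^{(r)}(t,x,y)=r^{-2}L(t,x,ry),\qquad E^{(r)}=(\mathbb C-1)L^{(r)}.
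\]
We use $\nabla_0\dv_iL=\dv_i\nabla_0L+A^k_i\dv_kL$, evaluate \eqref{H2} at $ry$ and divide by $r^2$. The result is
\begin{multline}
\nabla_iE^{(r)}+\frac1r\left(\dv_i\nabla_0L^{(r)}+A^k_i\dv_k\big(L^{(r)}-E^{(r)}\big)\right)-\frac1{r^2}f^k\dv_k\dv_iL^{(r)}\\
=\dv_i\left(r^{-3}\D(t,x,ry)\right). \label{Hr}
\end{multline}

\begin{defn}
A Lagrangian is \emph{classical} if $L=\frac12a_{ij}y^iy^j+\eta_iy^i+\eta_0$, where $a$ is a smooth positive definite metric on $\V$ and $\eta=\eta_\alpha dx^\alpha$ is a smooth $1$-form on $N$.
\end{defn}

To a symmetric tensor $a$ on $\V$ we associate two $2$-forms, which depend linearly on $a$:
\[
B(a)=\tfrac12\left(A^k_ja_{ki}-A^k_ia_{kj}\right)dx^j\wedge dx^i,\qquad \Omega(a)=B(a)+a_{ik}f^k\,dt\wedge dx^i .
\]
Note that $\nabla_0a=\partial_0a-a(A\cdot,\cdot)-a(\cdot,A\cdot)$. The next statement is elementary. For $\D=0$ and $\omega=0$ it is known from Newton--Cartan geometry \cite{BM16,Kun72}.

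\begin{prop} \label{prop:cl}
Let $L$ be classical and let $\D$ be a polynomial of degree at most two in $y$. Then \eqref{eq:L} holds if and only if
\[
\nabla_ka=0,\qquad (d\eta)_{ji}=\omega_{ji}+B(a)_{ji},\qquad \dv_i\D=(\nabla_0a)_{ik}y^k+(d\eta)_{0i}-a_{ik}f^k .
\]
In particular, for $\D=0$ it holds if and only if $a$ is parallel over $N$ and $d\eta=\omega+\Omega(a)$.
\end{prop}

\begin{proof}
We have $g=a$, $\Theta_i=a_{ik}y^k+\eta_i$ and $E=\frac12a(y,y)-\eta_0$. The part of \eqref{H2} of degree two in $y$ is the first condition, and the rest of \eqref{H2} is the third. If $\nabla_ka=0$, then $\nabla_j(a_{ik}y^k)=\Gamma^l_{ji}a_{lk}y^k$ is symmetric in $i,j$, and \eqref{H1} becomes the second condition.
\end{proof}

\subsection{Parallel functions and averages}

The next two lemmas hold for any vector bundle with a linear connection over a connected base. We will apply them to $TM\to M$ and to $\V\to N$.

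\begin{lem} \label{lem:par}
Let $P$ be a locally bounded measurable function on the total space. Suppose that its horizontal derivatives vanish, as distributions, outside the zero section. Then, after a modification on a null set, every parallel transport $\tau$ from $q$ to $q'$ satisfies $P(q',\tau y)=P(q,y)$ for almost all $y$.
\end{lem}

\begin{proof}
On a coordinate box with coordinates $z^1,\dots,z^m$, transport a basis first along the $z^1$-axis, then along the $z^2$-lines, and so on. In the resulting frame, the horizontal lift of $\partial/\partial z^k$ equals $\partial/\partial z^k$ wherever $z^{k+1}=\dots=z^m=0$. Thus $P$ does not depend on $z^m$. Its horizontal derivative along $z^{m-1}$ is then a distribution in the remaining variables, depending smoothly on the parameter $z^m$. It vanishes at $z^m=0$, so $P$ does not depend on $z^{m-1}$ either.

Continuing in this way, we find that $P$ is almost everywhere a function of the fibre coordinates alone. Hence $q\mapsto P(q,\cdot)$ is represented by a smooth family of distributions on the fibres. This family satisfies the given equations at every $q$, and we may integrate them along any curve.
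\end{proof}

\begin{lem} \label{lem:av}
Let $P$ be as in Lemma \ref{lem:par}, and suppose that $c|y|^2\leq P\leq C|y|^2$ locally over the base, with $c>0$. Then there is a smooth family $\chi\,dy$ of compactly supported probability densities on the fibres, invariant under parallel transport, such that
\begin{equation}
a_{ij}=\int P\,\dv_i\dv_j\chi\,dy \label{defa}
\end{equation}
is a smooth, parallel, positive definite metric. If the base is $N$ and $P$ is autonomous, then so are $\chi$ and $a$.
\end{lem}

\begin{proof}
Let $P_0$ be the restriction of $P$ to one fibre, and let $G$ be the group of all linear automorphisms that preserve $P_0$. By the two bounds on $P_0$, this group is compact.

As $\chi$ runs over the smooth, compactly supported probability densities on this fibre, the forms \eqref{defa} fill a convex set. Suppose that none of them is positive definite. By the separation theorem there is a positive semi-definite $b=(b^{ij})\neq0$ with $b^{ij}a_{ij}\leq0$ on this set. A mollification $u$ of $P_0$ then satisfies $b^{ij}\dv_i\dv_ju\leq0$. So its restriction to the range of $b$ is superharmonic for a suitable Euclidean structure. It also tends to $+\infty$ at infinity, which contradicts the minimum principle.

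Hence some $\chi$ gives a positive definite form. Averaging $\chi$ over $G$ replaces this form by its average, which is again positive definite. We now carry the $G$-invariant density to each other fibre by any linear isomorphism that carries $P_0$ to the restriction of $P$. The result does not depend on the isomorphism, and by Lemma \ref{lem:par} we may use any parallel transport. Thus $\chi\,dy$ and $a$ are invariant under parallel transport, and in particular smooth. On each fibre they are determined by the restriction of $P$, which gives the last assertion.
\end{proof}

Given such a family $\chi$, and a function or distribution $u$, we put
\[
\av{u}_r(q)=\int u(q,ry)\,\chi(q,y)\,dy .
\]
The invariance of $\chi\,dy$, and integration by parts, give
\begin{equation}
\partial_\alpha\av{u}_r=\av{\nabla_\alpha u}_r,\qquad \av{g_{ij}}_r=\int L^{(r)}\,\dv_i\dv_j\chi\,dy . \label{avrule}
\end{equation}
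Averaging the components of a semi-basic form produces a globally defined form, or current, on the base.

Finally, by Poincar\'e duality, a smooth form is exact if and only if it pairs to zero with all closed, compactly supported, twisted forms of complementary degree. This has the following consequence.
\begin{itemize}
\item[$(E)$] If a smooth form is a weak limit of exact currents on every relatively compact open set, then it is the differential of a smooth form.
\end{itemize}

\section{The Tonelli case} \label{sec:tonelli}

A \emph{Tonelli Lagrangian} is a smooth function $L$ such that $(g_{ij})$ is positive definite everywhere and $L/|y|\to\infty$ as $|y|\to\infty$. It may grow arbitrarily fast, and at different rates in different directions. For this reason we do not rescale $L$ itself. We use the Finsler metrics that the Maupertuis principle attaches to its energy levels.

\begin{thm} \label{thm:tonelli}
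Let $S$ be an autonomous mechanical semispray, and let $L$ be an autonomous Tonelli Lagrangian with $\delta_SL=i_S\omega$.
\begin{itemize}
\item[i)] The connection $\Gamma$ has a non-zero, parallel, positive semi-definite symmetric $(0,2)$-tensor $a$.
\item[ii)] If the holonomy group of $\Gamma$ is irreducible, then $a$ is a Riemannian metric and $\Gamma$ is its Levi-Civita connection.
\item[iii)] If, in addition, this group is transitive on the unit sphere of $a$ and $\omega=0$, then $B(a)$ is exact.
\end{itemize}
\end{thm}

By the Berger--Simons theorem \cite{Sim62}, for $n\geq2$ the transitivity in iii) holds when the restricted holonomy group is irreducible and $\Gamma$ is not locally symmetric.

\begin{proof}
We first derive an identity for the Maupertuis metrics. We work over a compact subset of $M$, and take $e\geq e_0$, where $L+e_0>0$ over this subset. Along each ray, $E$ increases strictly from $-L(x,0)$ to $+\infty$. So, for $y\neq0$, the formulae
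\[
E(x,y/T)=e,\qquad F=T\big(L(x,y/T)+e\big)
\]
define smooth positive functions $T$ and $F$ of $(x,y,e)$, both $1$-homogeneous in $y$. In this proof, subscripts on $T$ and $F$ denote derivatives in $y$. Derivatives of $L$ and $E$ are evaluated at $v=y/T$. With $\kappa=g(v,v)$, implicit differentiation gives
\begin{gather*}
T_k=\frac{\dv_kE}{\kappa}=\frac{g_{kl}v^l}{\kappa},\qquad \partial_eT=-\frac T\kappa,\qquad \nabla_iT=\frac T\kappa\nabla_iE,\\
\partial_eF=T,\qquad F_i=\dv_iL,\qquad g_{ik}=TF_{ik}+\kappa T_iT_k .
\end{gather*}
By the Cauchy--Schwarz inequality $(F_{ik})\geq0$, so $F$ is convex in $y$. Equation \eqref{H2a}, with $\D=0$, becomes
\[
\nabla_iT=\big(T_iT_k-(\partial_eT)F_{ik}\big)(Ay+Tf)^k+A^k_i\,TT_k .
\]
Since $\partial_eF_{ik}=T_{ik}$, for $p=0,1$ we have
\[
T^p\big(T_iT_k-(\partial_eT)F_{ik}\big)=\frac{\dv_i\dv_k(T^{p+2})}{(p+1)(p+2)}-\frac{\partial_e(T^{p+1}F_{ik})}{p+1}.
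\]
Putting $Z_i=F_{ik}\left(TAy+\frac12T^2f\right)^k$, we arrive at
\begin{equation}
\partial_e\left(\nabla_iF+Z_i\right)=\tfrac12(Ay)^k\dv_i\dv_k(T^2)+\tfrac12A^k_i\dv_k(T^2)+\tfrac16f^k\dv_i\dv_k(T^3). \label{key}
\end{equation}

Next we estimate $\nabla_iF$ over a closed coordinate ball $U$, using the Euclidean norm of the coordinates. Let
\[
m(x,e)=\max_{|y|=1}F(x,y,e),\qquad \tau(e)=\max_{x\in U,\ |y|=1}T(x,y,e).
\]
Because $E$ is bounded on compact sets, $\tau(e)$ decreases to $0$ as $e\to\infty$. We may assume $\tau(e_0)\leq1$. By superlinearity, for every $R$ we have $L+e\geq R|y|$ over $U$ when $e$ is large, and then $F\geq R|y|$. So $m\to\infty$, uniformly on $U$.

Let $\varphi$ be a test function on $\mathbb R^n\setminus\{0\}$, and let $e_0\leq e_1\leq e$. Multiply \eqref{key} by $\varphi$, and integrate in $y$ and from $e_1$ to $e$. On the right hand side we move all derivatives onto $\varphi$ and use
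\[
0\leq\int_{e_1}^eT^{p+1}\,de'\leq\big(\tau(e_1)|y|\big)^pF(x,y,e),\qquad p=1,2.
\]
To bound $Z_i$, choose a test function $\psi\geq0$ equal to $1$ on the support of $\varphi$. Convexity gives $\int\psi|F_{ik}|\,dy\leq\int\psi\,\Delta F\,dy=\int F\,\Delta\psi\,dy$. Altogether,
\begin{equation}
\left|\int\varphi\,\nabla_iF\,dy\right|\leq C(\varphi,e_1)+C(\varphi)\,\tau(e_1)\,m(x,e),\qquad x\in U,\quad e\geq e_1. \label{est}
\end{equation}
Taking $e_1=e_0$, and integrating the term with $\Gamma$ by parts, we also get
\begin{equation}
\left|\partial_i\int\varphi F\,dy\right|\leq C'(\varphi)\big(1+m(x,e)\big). \label{est2}
\end{equation}

Take a radial $\varphi\geq0$ that is not identically zero. By convexity, $F\geq\max(0,\xi\cdot y)$ for some covector $\xi$ of length $m(x,e)$. So $\int\varphi F\,dy$ is comparable to $m(x,e)$. By \eqref{est2} and Gronwall's inequality, the ratios $m(x,e)/m(x',e)$, for $x,x'\in U$, stay bounded as $e\to\infty$.

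Fix $x_0\in M$ and a norm on $T_{x_0}M$, and let $\lambda(e)$ be the maximum of $F(x_0,\cdot,e)$ on its unit sphere. Using chains of balls, we see that the functions $F/\lambda(e)$ are locally uniformly bounded for large $e$. They are locally equi-Lipschitz in $y$, by convexity. By \eqref{est2}, their integrals against each test function are locally equi-Lipschitz in $x$. Hence they are equicontinuous. Every sequence $e\to\infty$ therefore has a subsequence along which $F/\lambda(e)$ converges locally uniformly on $TM$ to a function $P$.

This limit is non-negative, convex and $1$-homogeneous in $y$, and its maximum on the unit sphere at $x_0$ is $1$. Divide \eqref{est} by $\lambda(e)$, let $e\to\infty$, and then let $e_1\to\infty$. We obtain $\nabla_iP=0$. By Lemma \ref{lem:par}, $P$ is invariant under parallel transport.

The holonomy group thus preserves the non-zero seminorm $P(x_0,y)+P(x_0,-y)$. On the quotient by the kernel of this seminorm it acts by isometries of a norm, so it preserves a scalar product there. Pulling this product back and extending it by parallel transport proves i). The kernel is a proper invariant subspace, which proves ii).

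For iii), let $|y|$ be the norm of $a$, also in the definition of $\lambda$, and put $y_i=a_{ik}y^k$. By transitivity, the only possible limit is $P=|y|$. Hence $F/\lambda\to|y|$ as $e\to\infty$. By convexity, $F_k/\lambda\to y_k/|y|$ locally uniformly for $y\neq0$. The function $\lambda$ is increasing and locally Lipschitz, so
\[
\int_{e_0}^e\lambda T\,de'=\big[\lambda F\big]_{e_0}^e-\int_{e_0}^eF\,d\lambda=\tfrac12\lambda(e)^2\big(|y|+o(1)\big).
\]
Since $T>0$, it follows that $2\lambda^{-2}\int_{e_0}^eTF_k\,de'\to y_k$. The identity
\[
2TF_{ik}=\dv_i(TF_k)+\dv_k(TF_i)-\partial_e(F_iF_k)
\]
now shows that, as distributions outside the zero section,
\[
\frac2{\lambda^2}\int_{e_0}^eTF_{ik}\,de'\longrightarrow a_{ik}-\frac{y_iy_k}{|y|^2}.
\]
The matrices on the left are positive semi-definite, so their masses are locally bounded. As $\tau\to0$, the same expression with $T^2$ in place of $T$ tends to zero. Therefore
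\begin{equation}
\frac2{\lambda^2}\int_{e_0}^eZ_i\,de'\longrightarrow a_{ik}(Ay)^k-\frac{a(Ay,y)}{|y|^2}\,y_i . \label{limZ}
\end{equation}

On the other hand, $\nabla_jF_i=(\nabla_j\Theta_i)(v)-T_i\,(\nabla_jE)(v)$. We insert \eqref{H1} with $\omega=0$, \eqref{H2a} and the formula for $g_{ik}$. This shows that $\nabla_jF_i-\nabla_iF_j$ equals
\[
TA^k_jF_{ki}-T_iF_{jk}(Ay+Tf)^k
\]
minus the same expression with $i$ and $j$ interchanged. In other words,
\[
\nabla_jF_i-\nabla_iF_j=\dv_jZ_i-\dv_iZ_j .
\]
Average this equation against a parallel, radial probability density $\chi\,dy$ that vanishes near $y=0$. The left hand side becomes an exact $2$-form. The right hand side becomes $\int(Z_j\dv_i\chi-Z_i\dv_j\chi)\,dy$. Now integrate from $e_0$ to $e$ and multiply by $2\lambda^{-2}$. Since $\dv_i\chi$ is proportional to $y_i$, the last term of \eqref{limZ} does not contribute, and the limit is $A^k_ja_{ki}-A^k_ia_{kj}$. By $(E)$, the form $B(a)$ is exact.
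\end{proof}

\section{The dissipative case} \label{sec:diss}

Under a growth condition, no assumption on the holonomy is needed, and dissipation can be allowed.

\begin{defn}
A continuous function $L$ has \emph{quadratic growth} if, locally over the base, $c|y|^2-C\leq L\leq C(1+|y|^2)$ for some $c,C>0$.
\end{defn}

\begin{thm} \label{thm:diss}
Let $S$ be an autonomous mechanical semispray and let $\omega$ be a $2$-form on $M$. The following conditions are equivalent.
\begin{itemize}
\item[$(D_1)$] Equation \eqref{eq:L} has a continuous autonomous solution $(L,\D)$, with $L$ of quadratic growth and $\D=o(|y|^3)$.
\item[$(D_2)$] Equation \eqref{eq:L} has a smooth autonomous solution $(L,\D)$, with $L$ classical and $\D$ a polynomial of degree at most two in $y$.
\item[$(D_3)$] $\Gamma$ is the Levi-Civita connection of a Riemannian metric $a$ on $M$ for which $\omega+B(a)$ is exact.
\end{itemize}
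\end{thm}

\begin{proof}
Assume $(D_3)$ and write $\omega+B(a)=d(\eta_idx^i)$. By Proposition \ref{prop:cl}, condition $(D_2)$ holds with
\[
L=\tfrac12a(y,y)+\eta_iy^i,\qquad \D=-a(Ay,y)-a(f,y).
\]
Clearly $(D_2)$ implies $(D_1)$.

Assume $(D_1)$. The functions $L^{(r)}$, $r\geq1$, are locally uniformly bounded on $TM$. Along some sequence $r\to\infty$ they converge, weak-$*$ on compact sets, to a function $P$ with $c|y|^2\leq P\leq C|y|^2$. In \eqref{Hr}, all terms except the first tend to zero as distributions. Hence $(\mathbb C-1)\nabla_iP=0$, which means that $\nabla_iP$ is $1$-homogeneous in $y$. So, for every $s>0$,
\[
\nabla_iP=\nabla_i\big(s^{-1}P(x,sy)\big).
\]
The function $s^{-1}P(x,sy)$ is bounded by $Cs|y|^2$. Letting $s\to0$, we obtain $\nabla_iP=0$.

Let $\chi$ and $a$ be given by Lemma \ref{lem:av} on $TM$. Then $a$ is a parallel Riemannian metric, so $\Gamma$ is its Levi-Civita connection. By \eqref{avrule}, $\av{g}_r\to a$ weakly along the chosen sequence, and the average of \eqref{H1} is
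\[
d\big(\av{\Theta_i}_r\,dx^i\big)=\omega+B\big(\av{g}_r\big).
\]
By $(E)$, the form $\omega+B(a)$ is exact.
\end{proof}

For positional forces the same argument settles the original inverse problem.

\begin{cor} \label{cor:newton}
Let $S$ be an autonomous mechanical semispray with $A=0$. Then $\delta_SL=0$ has an autonomous solution of quadratic growth if and only if $\Gamma$ is the Levi-Civita connection of a Riemannian metric for which $f$ is a gradient.
\end{cor}

\begin{proof}
Given $L$, take $\chi$ and $a$ from the previous proof. The average of \eqref{H2a} is $\partial_i\av{E}_r=\av{g_{ik}}_rf^k$. By $(E)$, the $1$-form $a(f,\cdot)$ is exact. The converse follows from Proposition \ref{prop:cl}.
\end{proof}

\section{The gyroscopic and variational cases} \label{sec:main}

We now take $\D=0$ and allow all objects to depend on time. In this case quadratic growth does not guarantee a classical Lagrangian, as Subsection \ref{ex:log} shows. The following condition does.

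\begin{defn}
A continuous function $L$ on $\V$ is \emph{asymptotically homogeneous} if $L=P+\ell$, where $P$ is continuous, positively $2$-homogeneous in $y$ and positive for $y\neq0$, and $\ell=o(|y|\log|y|)$ as $|y|\to\infty$.
\end{defn}

For example, one may add any continuous function of linear growth to the square of a time dependent Finsler function.

\begin{thm} \label{thm:main}
Let $S$ be a mechanical semispray and let $\omega=\frac12\omega_{ji}(t,x)\,dx^j\wedge dx^i$. The following conditions are equivalent.
\begin{itemize}
\item[$(G_1)$] $\delta_SL=i_S\omega$ has an asymptotically homogeneous solution.
\item[$(G_2)$] $\delta_SL=i_S\omega$ has a classical solution.
\item[$(G_3)$] There is a positive definite metric $a$ on $\V$, parallel over $N$, such that $\omega+\Omega(a)$ is exact on $N$.
\end{itemize}
If $S$, $\omega$ and the solution in $(G_1)$ are autonomous, then the solution in $(G_2)$ can be chosen autonomous.
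\end{thm}

\begin{proof}
Conditions $(G_2)$ and $(G_3)$ are equivalent by Proposition \ref{prop:cl}, and $(G_2)$ implies $(G_1)$. Assume $(G_1)$, with $L=P+\ell$. All limits below are in the sense of distributions.

We first show that $P$ is parallel over $N$. As $r\to\infty$, we have $L^{(r)}\to P$ and $E^{(r)}\to(\mathbb C-1)P=P$. So \eqref{Hr} gives $\nabla_iP=0$. The derivative in the time direction appears only at the next order. Put
\[
\ell_r(t,x,y)=r^{-1}\ell(t,x,ry),\qquad \epsilon_r=(\mathbb C-1)\ell_r=r\frac{d\ell_r}{dr}.
\]
Then $E^{(r)}=P+r^{-1}\epsilon_r$. Multiplying \eqref{Hr} by $r$ and using $\nabla_iP=0$, we obtain
\begin{equation}
\nabla_i\epsilon_r\longrightarrow-\dv_i\nabla_0P . \label{next}
\end{equation}
The family $\epsilon_r$ need not converge. We therefore use the logarithmic means
\[
\mathcal M_R(u)=\frac1{\log R}\int_1^Ru_r\,\frac{dr}r,
\]
which tend to $\lim u_r$ whenever this limit exists. The hypothesis on $\ell$ gives
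\begin{equation}
\mathcal M_R(\epsilon)=\frac{\ell_R-\ell_1}{\log R}\longrightarrow0\qquad\text{as }R\to\infty. \label{mean}
\end{equation}
Applying $\mathcal M_R$ to \eqref{next}, we find $\dv_i\nabla_0P=0$. By homogeneity, $2\nabla_0P=y^i\dv_i\nabla_0P=0$.

Lemma \ref{lem:av} now provides a family $\chi$ and a positive definite metric $a$, both parallel over $N$. The section of $\V^*$ with components $\mu_k=-\int P\,\dv_k\chi\,dy$ is parallel too, that is, $\partial_\alpha\mu_i=\Gamma^k_{\alpha i}\mu_k$. Since $\Gamma$ is symmetric, the $1$-form $\mu=\mu_idx^i$ on $N$ satisfies
\begin{equation}
d\mu=A^k_i\mu_k\,dt\wedge dx^i . \label{dmu}
\end{equation}

We average \eqref{H1} and \eqref{H2}. By \eqref{avrule}, they combine into
\[
d\av{\Theta}_r=\omega+\Omega\big(\av{g}_r\big)+A^k_i\av{\dv_kE}_r\,dt\wedge dx^i .
\]
Here
\[
\av{\dv_kE}_r=r\mu_k+\nu_k(r),\qquad \nu_k(r)=-\int\epsilon_r\,\dv_k\chi\,dy .
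\]
The term $r\mu_k$ may diverge, but by \eqref{dmu} its contribution is exact. Thus
\begin{equation}
d\big(\av{\Theta}_r-r\mu\big)=\omega+\Omega\big(\av{g}_r\big)+A^k_i\nu_k(r)\,dt\wedge dx^i . \label{final}
\end{equation}
We have $\av{g}_r\to a$, and $\mathcal M_R(\nu_k)\to0$ by \eqref{mean}. Applying $\mathcal M_R$ to \eqref{final}, we see that $\omega+\Omega(a)$ is a limit of exact currents. By $(E)$ it is exact, which proves $(G_3)$.

In the autonomous case, $P$, $\chi$, $a$ and all the averages are independent of $t$. The $dx^j\wedge dx^i$ and $dt\wedge dx^i$ components of \eqref{final} then show separately that $\omega+B(a)$ and $a(f,\cdot)$ are limits of exact currents on $M$. So $\omega+B(a)=d(\eta_idx^i)$ and $a(f,\cdot)=-d\eta_0$ on $M$. This gives an autonomous $1$-form $\eta$ with $d\eta=\omega+\Omega(a)$.
\end{proof}

Szab\'o's theorem is the autonomous case with $A=0$, $f=0$, $\omega=0$ and $L$ the square of a Finsler function.

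A parallel metric is determined by its value at one point, so $(G_3)$ is a finite-dimensional condition. For $\omega=0$, we now make its local version algebraic. Define sections of $\V$ by $\pi_0=0$, $\pi_j=\partial_j$, and put $\rho_{\alpha\beta}=\nabla_\alpha W_\beta-\nabla_\beta W_\alpha$. Here $\nabla$ is the covariant derivative of sections. We have
\[
\Omega(a)_{\alpha\beta}=a(W_\alpha,\pi_\beta)-a(W_\beta,\pi_\alpha),\qquad \nabla_\alpha\pi_\beta-\nabla_\beta\pi_\alpha=\delta^0_\alpha W_\beta-\delta^0_\beta W_\alpha .
\]
If $a$ is parallel, the terms of $d\Omega(a)$ that contain $a(W_\alpha,W_\beta)$ cancel by symmetry, and what remains is
\[
C(a)_{\alpha\beta\gamma}=a(\rho_{\alpha\beta},\pi_\gamma)+a(\rho_{\beta\gamma},\pi_\alpha)+a(\rho_{\gamma\alpha},\pi_\beta).
\]
The equation $C(a)=0$ is a form of Trautman's condition \cite{Kun72,Tra63}.

Let $R\cdot a$ denote the action of the curvature of $\nabla$ on $a$. Then $\Lambda(a)=(R\cdot a,C(a))$ is a linear bundle map defined on $S^2\V^*$. Its covariant derivatives $\nabla^j\Lambda$ are computed from $\Gamma$, $A$ and $f$ by differentiation and algebraic operations.

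\begin{cor} \label{cor:test}
Let $d=n(n+1)/2$. For all $q$ in a dense open subset of $N$, the equation $\delta_SL=0$ has an asymptotically homogeneous solution over a neighbourhood of $q$ if and only if the linear system
\[
(\nabla^j\Lambda)_q(a)=0,\qquad 0\leq j\leq d,
\]
has a positive definite solution $a\in S^2\V_q^*$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:main} and the Poincar\'e lemma, a solution $L$ exists near $q$ if and only if there is a local, parallel, positive definite $a$ with $\Lambda(a)=0$. Differentiating this equation proves necessity.

For sufficiency we use the classical argument of Eisenhart and Veblen \cite{EV22}. Let $\mathcal A^k$ be the common kernel of the maps $\nabla^j\Lambda$, $j\leq k$, and let $\mathcal A^{-1}=S^2\V^*$. On a dense open set, the ranks of $\mathcal A^0,\dots,\mathcal A^d$ are locally constant. Near a point of this set, $\mathcal A^k=\mathcal A^{k+1}$ for some $k<d$. Differentiating the defining equations shows that $\mathcal A^k$ is preserved by $\nabla$, and hence that it equals $\mathcal A^d$. It is flat, because $R\cdot a=0$ on it. So every element of $\mathcal A^d_q$ extends to a local parallel section with $\Lambda(a)=0$.
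\end{proof}

\section{Examples} \label{sec:ex}

\subsection{Damped motion on a Riemannian manifold}

Let $\Gamma$ be the Levi-Civita connection of a fixed metric $h$ with irreducible holonomy, and let $A$ and $f$ be arbitrary. The equations $\nabla_ka=0$ force $a=\lambda(t)h$. Then $\nabla_0a=0$ says that the $h$-symmetric part of $A$ is $\gamma(t)\operatorname{Id}$, where $\lambda'=2\gamma\lambda$.

By Theorem \ref{thm:main}, an asymptotically homogeneous Lagrangian exists if and only if the friction has this form and $\lambda\,\Omega(h)$ is exact. In that case one can take the Caldirola--Kanai Lagrangian $\frac12\lambda h(y,y)+\eta_\alpha y^\alpha$. In particular, friction that is anisotropic or depends on the position admits no asymptotically homogeneous Lagrangian, not even a time dependent one.

\subsection{Cubic dissipation}

The condition $\D=o(|y|^3)$ in Theorem \ref{thm:diss} cannot be replaced by $O(|y|^3)$. Consider the system
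\[
\ddot x^1+(\dot x^1)^2+(\dot x^2)^2=0,\qquad \ddot x^2+4\dot x^1\dot x^2=0
\]
from \cite{AT92}. It was observed in \cite[Section 7.1]{BC14} that it satisfies $\delta_SL=d_J\D$, with $L=(y^1)^2+\frac12(y^2)^2$ and $\D=-\frac23(y^1)^3-2y^1(y^2)^2$.

Its connection is not Riemannian. Indeed, the curvature operator is $\left(\begin{smallmatrix}0&-1\\2&0\end{smallmatrix}\right)$, so a parallel metric would have the form $u(x)\operatorname{diag}(2,1)$. The equation $\nabla_1a=0$ would then give both $\partial_1u=2u$ and $\partial_1u=4u$.

\subsection{The logarithmic threshold} \label{ex:log}

Consider $\ddot x+x\dot x=0$ for $|x|<1$ and small $|t|$. It has no classical Lagrangian on any open set, since Proposition \ref{prop:cl} would require $\partial a/\partial x=0$ and $\partial a/\partial t=xa$.

By \eqref{dsigma}, the $y$-derivative of $\delta_SL$ is $S(g)-xg$. The function $J=y+x^2/2$ is a first integral. The equation $S(g)=xg$ has the solution $1/y$. It also has the solution $g_0=\exp\int_0^tx(s)\,ds$, where $x(s)$ is the trajectory through $(t,x,y)$. For small $|t|$, the function $g_0$ is smooth where $|J|<3$.

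Choose a smooth $\psi:\mathbb R\to[0,1]$ that vanishes on $[-1,1]$ and equals $1$ outside $[-2,2]$. Put
\[
g=\psi(J)\frac Jy+\big(1-\psi(J)\big)g_0,\qquad L=\int_0^y(y-s)\,g(t,x,s)\,ds .
\]
Then $g$ is smooth and positive, and $S(g)=xg$. Since $\delta_SL$ vanishes at $y=0$, it vanishes identically. For $|y|\geq3$ we have $g=1+x^2/(2y)$, so
\[
L=\tfrac12y^2+\tfrac12x^2y\log|y|+O(|y|).
\]
Hence Theorem \ref{thm:main} fails if $o(|y|\log|y|)$ is replaced by $O(|y|\log|y|)$, even for smooth, uniformly convex Lagrangians. Adding free particles gives examples in every dimension, because the contradiction above applies to the component $a_{11}$.

\subsection{A Tonelli Lagrangian for a non-metric connection}

Let $M=\mathbb S^2\times\mathbb R$, with points $(x,z)$ and velocities $(y,w)$. Denote by $h$ the round metric and by $D$ its Levi-Civita connection. Consider the system
\[
\frac{D\dot x}{dt}=0,\qquad \ddot z=h(\dot x,\dot x).
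\]
For $t\in(-1,1)$, put
\[
s_\pm=\pm1-t,\qquad \Phi_\pm=z+s_\pm w+\tfrac12s_\pm^2h(y,y),\qquad L_\pm=s_\pm^{-2}e^{\Phi_\pm}.
\]
The functions $\Phi_\pm$ are first integrals. Therefore the time derivative of $\partial L_\pm/\partial w=s_\pm^{-1}e^{\Phi_\pm}$ is $s_\pm^{-2}e^{\Phi_\pm}=\partial L_\pm/\partial z$. Moreover, $L_\pm$ depends on $(x,y)$ only through $h(y,y)$, and its derivative with respect to this quantity is the first integral $\frac12e^{\Phi_\pm}$. So the Euler--Lagrange equations in $x$ hold as well, and $\delta_SL_\pm=0$.

The fibre Hessian of $L_\pm$ is $e^{\Phi_\pm}\big(h+(dw+s_\pm h(y,\cdot))^2\big)$, which is positive definite. Since $s_+>0>s_-$, the sum $L=L_++L_-$ is superlinear. It is thus a Tonelli Lagrangian for the system.

Suppose that the connection had a parallel Riemannian metric on some connected open set. The vector field $\partial/\partial z$ is parallel. Its normalized dual would be a parallel $1$-form, locally of the form $dz+\beta$ with $\beta$ a $1$-form on the sphere. This means $D\beta=-h$. The curvature of the sphere would then annihilate $\beta$, so $\beta=0$, a contradiction.

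Hence, in Theorem \ref{thm:main}, asymptotic homogeneity cannot be replaced by the Tonelli condition, even when $A=0$ and $f=0$. We do not know whether an \emph{autonomous} Tonelli Lagrangian can exist for a mechanical semispray whose connection is not Riemannian. By Theorem \ref{thm:tonelli}, the holonomy of such a connection would have to be reducible.

\end{document}
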